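\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the convergence rate\\ of the entropic map estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
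\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pooladian and Niles-Weed on the rate at which the entropic map between two empirical measures approaches a smooth optimal transport map. The rate follows from a deterministic stability bound, which we obtain by viewing sampling as a perturbation of the cost function. Randomness enters only through the variances of the counts in a histogram. The proof needs no empirical process theory, no derivative bounds for entropic potentials, and no intermediate one-sample problem. It also removes the logarithmic factor from the rate and the lower bound on the target density from the hypotheses.
\end{abstract}

\section{Introduction}

Given probability measures $P$ and $Q$ on $\R^d$, the \emph{Monge problem} asks for a minimizer $T_0$ of
\begin{equation}\label{eq:monge}
\int \frac12\|x-T(x)\|^2\dd P(x)\qquad\text{subject to}\qquad T_\sharp P=Q\,.
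\end{equation}
In its statistical version, $T_0$ must be recovered from i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. \citet{HR} found the minimax rates for smooth maps, and \citet{MBNW} showed that plug-in estimators attain them. A cheaper estimator, suggested by \citet{Seg}, is the conditional mean of the entropically regularized plan between the two empirical measures, which can be computed by Sinkhorn's algorithm \citep{Cut}. \citet[Theorem~3]{PNW} proved that this estimator $\hat T$, suitably tuned, satisfies
\begin{equation}\label{eq:pnw}
\E\|\hat T-T_0\|_{L^2(P)}^2\lesssim (1+I_0(P,Q))\,n^{-\frac{\bar\alpha+1}{2(d+\bar\alpha+1)}}\log n\,,\qquad \bar\alpha=\alpha\wedge3\,,
\end{equation}
when $T_0^{-1}$ is $\cC^\alpha$ with $\alpha>1$. Here $I_0$ is the Fisher information integrated along the geodesic from $P$ to $Q$.

Their proof, the only one we know of, passes through a one-sample problem and applies a modified duality formula to each of the two resulting comparisons. This leaves three suprema of empirical processes. They are controlled by chaining, with the help of bounds on $d/2$ derivatives of the entropic potentials.

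We prove \eqref{eq:pnw}, without the logarithm, in three deterministic steps.
\begin{enumerate}
\item Every coupling of $P$ and $Q$ that is nearly optimal for the entropic problem has conditional means close to $T_0$ and small conditional variances. Both facts follow from one Laplace bound, by varying its two parameters.
\item Write the empirical measures as $a_\sharp P$ and $b_\sharp Q$. The empirical plan pulls back to the entropic plan between $P$ and $Q$ for the cost $\frac12\|a(x)-b(y)\|^2$. Step~1 and the Cauchy--Schwarz inequality show that it is nearly optimal for the true cost.
\item If $\|a(x)-x\|$ is at most the regularization parameter $\eps$, then $\hat T(x)$ is computed from a bounded exponential tilt of a conditional law of this coupling. The mean and variance from Step~1 control such tilts.
\end{enumerate}
The sampling error is thus the mass that has to move farther than $\eps$. A histogram with cells of diameter $\eps$ bounds it by a multiple of $(n\eps^d)^{-1/2}$.

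Several ingredients come from earlier work. The Laplace approximation built on the duality gap is due to \citet{Pal}. It is also central to \citet{PNW}, whose linear test functions correspond to the shift we use in Step~1. \citet{MS} showed that the entropic plan has a duality gap of order $\eps$. The pullback in Step~2 is a case of the \emph{shadow} of \citet{EN}. Closest to Steps~2 and~3 is the work of \citet{DNP}, who combine a symmetrized relative entropy, forward and backward conditional means, and exponential tilts to prove stability with respect to the target measure. Their constant is of order $1/\eps$ unless the entropic maps are assumed to be uniformly Lipschitz. Step~1 replaces that assumption by the regularity of $T_0$, and Step~3 allows the source measure to vary too. Our stability bound is an entropic relative of those of \citet{MBNW} and \citet{BM}. For the estimation of regularized quantities, \citet{RS} and \citet{Str} already avoid empirical processes, the latter through a covering at scale $\eps$, and \citet{GNS} use a map from $P$ to its empirical measure with displacements of order $\eps$. Finally, we need the second-order bound on the entropic cost of \citet{Chi} and \citet{CT}. We prove it directly, by the Hamilton--Jacobi computation behind the dual formula of \citet{GLR}.

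\subsubsection*{Paper outline}
Section~\ref{sec:background} recalls the two classical results we rely on, Brenier's theorem and the existence of entropic potentials. Section~\ref{sec:main} states the main theorem and reduces it to two deterministic bounds, proved in Sections~\ref{sec:population} and~\ref{sec:two}. Section~\ref{sec:boundary} is not part of the proof. It discusses densities that jump at the boundary of their support, for which the meaning of $I_0$ requires care.

\subsubsection*{Notation}
We identify absolutely continuous measures with their densities and write $\Ent(\nu)=\int\nu\log\nu$. The Fisher information is $\cI(\rho)=\int\|\nabla\rho\|^2/\rho=4\int\|\nabla\sqrt\rho\|^2$ if $\sqrt\rho\in H^1(\R^d)$, and $+\infty$ otherwise. The set of couplings of $P$ and $Q$ is $\Pi(P,Q)$, and $\pi^x$ is the law of $y$ given $x$ under $\pi$. A function of $(x,y)$ is \emph{separable} if it has the form $u(x)+v(y)$. Constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d$ and on the set and the bounds in assumptions \textbf{(A1)} to \textbf{(A3)}.

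\section{Background on optimal transport}\label{sec:background}

\subsection{The unregularized problem}
Let $P$ and $Q$ be absolutely continuous and compactly supported. By the theorem of \citet{Bre}, problem \eqref{eq:monge} is solved by $T_0=\nabla\varphi_0$ for a convex function $\varphi_0$, and the gradient of the convex conjugate $\varphi_0^*$ is the optimal map from $Q$ to $P$. The optimal value is denoted by $\frac12W_2^2(P,Q)$. The \emph{duality gap}
\[
D(x,y):=\varphi_0(x)+\varphi_0^*(y)-x^\top y\ge0
\]
vanishes on the graph of $T_0$ and differs from $\frac12\|x-y\|^2$ by a separable function. Hence
\begin{equation}\label{eq:gap}
\int D\dd\pi=\int\frac12\|x-y\|^2\dd\pi-\frac12W_2^2(P,Q)\qquad\text{for all }\pi\in\Pi(P,Q)\,.
\end{equation}
We set $F_t:=(1-t)\,\id+tT_0$, $\rho_t:=(F_t)_\sharp P$, and $I_0(P,Q):=\int_0^1\cI(\rho_t)\dd t$.

\subsection{The entropic problem}
For any compactly supported $P$ and $Q$ and any $\eps>0$, let
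\[
S_\eps(P,Q):=\min_{\pi\in\Pi(P,Q)}\int\frac12\|x-y\|^2\dd\pi+\eps\,\KL{\pi}{P\otimes Q}\,.
\]
There are continuous \emph{entropic potentials} $f_\eps,g_\eps$ on $\R^d$ such that the unique minimizer $\pi_\eps$ has $P\otimes Q$ density
\[
\gamma(x,y)=e^{(f_\eps(x)+g_\eps(y)-\frac12\|x-y\|^2)/\eps}\,,
\]
and
\begin{equation}\label{eq:schrodinger}
\int\gamma(x,\cdot)\dd Q=\int\gamma(\cdot,y)\dd P=1\qquad\text{for all }x,y\in\R^d
\end{equation}
\citep[see][]{Csi,Nut}. It follows that $S_\eps(P,Q)=\int f_\eps\dd P+\int g_\eps\dd Q$, and that for $\pi\in\Pi(P,Q)$,
\begin{equation}\label{eq:excess}
\int\frac12\|x-y\|^2\dd\pi+\eps\,\KL{\pi}{P\otimes Q}=S_\eps(P,Q)+\eps\,\KL{\pi}{\pi_\eps}\,.
\end{equation}

\section{Estimator and main results}\label{sec:main}

The \emph{entropic map} from $P$ to $Q$ is $x\mapsto\int y\,\gamma(x,y)\dd Q(y)$, defined on all of $\R^d$. The estimator is the entropic map between the empirical measures $P_n$ and $Q_n$. If $\hat g$ is the second potential for this pair, it equals
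\[
T_{\eps,(n,n)}(x)=\frac{\sum_{i=1}^nY_i\,e^{(\hat g(Y_i)-\frac12\|x-Y_i\|^2)/\eps}}{\sum_{i=1}^ne^{(\hat g(Y_i)-\frac12\|x-Y_i\|^2)/\eps}}\,.
\]
Our assumptions are those of \citet{PNW}, less their lower bound on $q$.
\begin{description}
\item[(A1)] $P$ and $Q$ are supported in a compact set $\Omega$ and have densities $p,q\le M$.
\item[(A2)] $\varphi_0\in\cC^2$, and $\varphi_0^*\in\cC^{\alpha+1}$ for some $\alpha>1$.
\item[(A3)] $\mu\,\Id\preceq\nabla^2\varphi_0\preceq L\,\Id$ for some $\mu,L>0$.
\end{description}
Throughout, we write
\[
\bar\alpha=\alpha\wedge3\,,\qquad\beta=\bar\alpha-1\in(0,2]\,,\qquad s=\frac{\bar\alpha+1}2=1+\frac\beta2\in(1,2]\,.
\]
Pooladian and Niles-Weed state \textbf{(A2)} and \textbf{(A3)} on $\Omega$ and use them on all of $\R^d$ (see their Lemma~1 and Corollary~2). We use the same global form: \textbf{(A3)} holds on $\R^d$, and $\nabla^2\varphi_0^*$ is bounded in $\cC^\beta(\R^d)$. Appendix~\ref{app:extension} shows how to arrange this without changing $T_0$ on $\supp(P)$.

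In particular, $T_0$ is a $\cC^1$ diffeomorphism. The formula $\nabla^2\varphi_0=(\nabla^2\varphi_0^*\circ T_0)^{-1}$, applied twice if $\beta>1$, shows that $\nabla^2\varphi_0$ is also bounded in $\cC^\beta(\R^d)$. The properties we use are therefore symmetric in $P$ and $Q$.

\begin{theorem}\label{thm:main}
Assume \textbf{(A1)} to \textbf{(A3)}. If $\eps\asymp n^{-\frac1{d+\bar\alpha+1}}$, then
\[
\E\|T_{\eps,(n,n)}-T_0\|_{L^2(P)}^2\lesssim(1+I_0(P,Q))\,n^{-\frac{\bar\alpha+1}{2(d+\bar\alpha+1)}}\,.
\]
\end{theorem}

We deduce this from two deterministic statements about the remainder
\[
R_\eps:=S_\eps(P,Q)-\frac12W_2^2(P,Q)+\frac\eps2\big(\Ent(P)+\Ent(Q)\big)+\frac{d\eps}2\log(2\pi\eps)\,,
\]
which is also symmetric in $P$ and $Q$. The first is the stability bound.

\begin{theorem}\label{thm:stability}
Assume \textbf{(A1)} to \textbf{(A3)}, and let $\eps\le1$. For Borel maps $a,b:\Omega\to\Omega$, the entropic map $\hat T$ from $a_\sharp P$ to $b_\sharp Q$ satisfies
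\[
\|\hat T-T_0\|_{L^2(P)}^2\lesssim\eps^s+(R_\eps)_++P\{\|a-\id\|>\eps\}+Q\{\|b-\id\|>\eps\}\,.
\]
\end{theorem}

The second is the bound of \citet{Chi} and \citet{CT}.

\begin{theorem}\label{thm:cost}
Under \textbf{(A1)} to \textbf{(A3)}, we have $R_\eps\le\frac{\eps^2}8I_0(P,Q)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The risk is at most $\diam(\Omega)^2$, so we may suppose that $\eps\le1$. Partition $\Omega$ into $N\lesssim\eps^{-d}$ Borel cells of diameter at most $\eps$. Since $P$ has no atoms, each cell $A$ contains disjoint sets of $P$-mass $\frac1n\big(1\wedge\frac{P(A)}{P_n(A)}\big)$, one for each $X_i\in A$. Enlarge these $n$ sets to a partition of $\Omega$ into sets of mass $1/n$, and let $a$ send the $i$th set to $X_i$. Then $a_\sharp P=P_n$, and a mass of at least $P(A)\wedge P_n(A)$ stays inside each cell $A$. Thus
\[
P\{\|a-\id\|>\eps\}\le\sum_A|P_n(A)-P(A)|\,,
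\]
and the right side has expectation at most $\sum_A\sqrt{P(A)/n}\le\sqrt{N/n}$. Construct $b$ in the same way. Theorems~\ref{thm:stability} and~\ref{thm:cost} give
\[
\E\|T_{\eps,(n,n)}-T_0\|_{L^2(P)}^2\lesssim\eps^s+\eps^2I_0(P,Q)+\eps^{-d/2}n^{-1/2}\,.
\]
For $\eps\asymp n^{-1/(d+2s)}$, the right side is $\lesssim(1+I_0(P,Q))\,\eps^s$, which is the stated rate.
\end{proof}

\section{Population estimates}\label{sec:population}

In this section, \textbf{(A1)} to \textbf{(A3)} hold. The change of variables formula $p=(q\circ T_0)\det\nabla^2\varphi_0$ lets us rewrite the remainder as
\begin{equation}\label{eq:remainder}
R_\eps=S_\eps(P,Q)-\frac12W_2^2(P,Q)+\eps\Ent(Q)+\frac\eps2\int\log\det(2\pi\eps\nabla^2\varphi_0)\dd P\,.
\end{equation}

\subsection{Nearly optimal couplings}
For a coupling $\pi$, define the conditional moments
\[
m_\pi(x):=\int(y-T_0(x))\dd\pi^x(y)\,,\qquad V_\pi(x):=\int\|y-T_0(x)\|^2\dd\pi^x(y)\,.
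\]

\begin{proposition}\label{prop:moments}
If $\eps\le1$ and $\pi\in\Pi(P,Q)$ has a bounded density with respect to $P\otimes Q$, then
\[
\int\big(\|m_\pi\|^2+V_\pi^2\big)\dd P\lesssim\eps\,\KL\pi{\pi_\eps}+\eps^s+(R_\eps)_+\,.
\]
\end{proposition}

The proof rests on a lower bound for the free energy
\[
G_\eps(x,\nu):=\int D(x,y)\,\nu(y)\dd y+\eps\Ent(\nu)+\frac\eps2\log\det\big(2\pi\eps\nabla^2\varphi_0(x)\big)\,.
\]

\begin{lemma}\label{lem:laplace}
For all $x\in\R^d$, all $\eps>0$, and all bounded probability densities $\nu$ on $\Omega$, we have $G_\eps(x,\nu)\ge-C\eps^s$.
\end{lemma}

\begin{proof}
By Jensen's inequality, the first two terms of $G_\eps$ sum to at least $-\eps\log\int e^{-D(x,y)/\eps}\dd y$. It is therefore enough to show that
\begin{equation}\label{eq:laplace}
\int_{\R^d}e^{-D(x,y)/\eps}\dd y\le\det\big(2\pi\eps\nabla^2\varphi_0(x)\big)^{1/2}\big(1+C\eps^{\beta/2}\big)\,.
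\end{equation}
Put $H=\nabla^2\varphi_0^*$, $z=T_0(x)$, and $k(u)=\frac12u^\top H(z)u$. Taylor's formula gives
\[
\frac1\eps D(x,z+\sqrt\eps u)=k(u)+r(u)\,,\qquad r(u)=\int_0^1(1-t)\,u^\top\big[H(z+t\sqrt\eps u)-H(z)\big]u\dd t\,.
\]
Because $H$ is bounded in $\cC^\beta$ with $\beta\le2$, we have $\|H(z+w)-H(z)\|\lesssim1\wedge\|w\|^{\beta\wedge1}\le\|w\|^{\beta/2}$ and $\|H(z+w)+H(z-w)-2H(z)\|\lesssim\|w\|^\beta$. Consequently,
\[
r(u)^2\lesssim\eps^{\beta/2}\|u\|^{4+\beta}\,,\qquad|r(u)+r(-u)|\lesssim\eps^{\beta/2}\|u\|^{2+\beta}\,.
\]
Both $k$ and $k+r$ are at least $\|u\|^2/(2L)$, so a second-order expansion of the exponential yields
\[
e^{-k-r}\le e^{-k}-re^{-k}+\tfrac12r^2e^{-\|u\|^2/(2L)}\,.
\]
Now integrate in $u$. The first term gives $\det(2\pi\nabla^2\varphi_0(x))^{1/2}\gtrsim1$. The other two give $O(\eps^{\beta/2})$, since only the even part of $r$ contributes to $\int re^{-k}$. This proves \eqref{eq:laplace}.
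\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Set $\Gamma(x):=G_\eps(x,\pi^x)+C\eps^s$, with $C$ large enough that $\Gamma\ge\eps^s$. Since $\int\Ent(\pi^x)\dd P=\KL\pi{P\otimes Q}+\Ent(Q)$, the identities \eqref{eq:gap}, \eqref{eq:excess}, and \eqref{eq:remainder} give
\[
\int\Gamma\dd P=\eps\,\KL\pi{\pi_\eps}+R_\eps+C\eps^s\,.
\]
We show that $\|m_\pi\|^2+V_\pi^2\lesssim\Gamma$ on $\supp(P)$.

\emph{The mean: vary $x$.} The function $\log\det\nabla^2\varphi_0$ is H\"older with exponent $\kappa=\beta\wedge1$. By Lemma~\ref{lem:laplace} and \textbf{(A3)}, for every $v\in\R^d$,
\[
-C\eps^s\le G_\eps(x+v,\pi^x)\le G_\eps(x,\pi^x)-v^\top m_\pi(x)+\frac L2\|v\|^2+C\eps\|v\|^\kappa\,.
\]
Young's inequality gives $\eps\|v\|^\kappa\le\|v\|^2+\eps^{2/(2-\kappa)}$, and $2/(2-\kappa)\ge s$. Hence $v^\top m_\pi(x)-C\|v\|^2\lesssim\Gamma(x)$. Maximizing over $v$ gives $\|m_\pi(x)\|^2\lesssim\Gamma(x)$.

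\emph{The second moment: vary $\eps$.} By Lemma~\ref{lem:laplace} with $2\eps$ in place of $\eps$,
\[
\frac{V_\pi(x)}{2L}\le\int D(x,\cdot)\dd\pi^x=2G_\eps(x,\pi^x)-G_{2\eps}(x,\pi^x)+\eps d\log2\lesssim\Gamma(x)+\eps\,.
\]
Also $V_\pi\le\diam(\Omega)^2$. Thus $V_\pi\lesssim(\Gamma\wedge1)+\eps$, and $V_\pi^2\lesssim\Gamma+\eps^2\lesssim\Gamma$.
\end{proof}

\subsection{The second-order bound on the cost}
By \eqref{eq:remainder}, $R_\eps=\int\Phi\dd P$, where
\[
\Phi(x):=f_\eps(x)+(g_\eps+\eps\log q)(T_0(x))-\frac12\|T_0(x)-x\|^2+\frac\eps2\log\det\big(2\pi\eps\nabla^2\varphi_0(x)\big)\,.
\]
Theorem~\ref{thm:cost} is the case $\sigma=P$ of the next lemma.

\begin{lemma}\label{lem:hj}
For any measure $0\le\sigma\le P$, with $\sigma_t:=(F_t)_\sharp\sigma$, we have $\int\Phi\dd\sigma\le\frac{\eps^2}8\int_0^1\cI(\sigma_t)\dd t$.
\end{lemma}

\begin{proof}
Let $h$ be smooth, positive, and constant outside a compact set, and let $N_r$ be the centered Gaussian law with covariance $r\,\Id$. By the heat equation, $u_t:=\eps\log(N_{\eps(1-t)}*h)$ solves $\partial_tu_t=-\frac12\|\nabla u_t\|^2-\frac\eps2\Delta u_t$. Let $v_t:=(T_0-\id)\circ F_t^{-1}$ be the velocity field of $F_t$, and let $w_t:=\nabla u_t-v_t$. Both fields are $\cC^1$, and completing the square gives
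\[
\frac{\mathrm d}{\mathrm dt}\int u_t\circ F_t\dd\sigma=\int\Big(\frac12\|v_t\|^2-\frac\eps2\dv v_t\Big)\dd\sigma_t+\int\Big(-\frac12\|w_t\|^2-\frac\eps2\dv w_t\Big)\dd\sigma_t\,.
\]
When $\cI(\sigma_t)$ is finite, integration by parts gives $-\int\dv w_t\dd\sigma_t\le\|w_t\|_{L^2(\sigma_t)}\cI(\sigma_t)^{1/2}$. The second integral is therefore at most $\frac{\eps^2}8\cI(\sigma_t)$. For the first, note that $v_t\circ F_t=T_0-\id$ and $(\dv v_t)\circ F_t=\partial_t\log\det\nabla F_t$. Integrating in $t$, we obtain
\begin{equation}\label{eq:hj}
\int\Big(u_1\circ T_0-u_0-\frac12\|T_0-\id\|^2+\frac\eps2\log\det\nabla^2\varphi_0\Big)\dd\sigma\le\frac{\eps^2}8\int_0^1\cI(\sigma_t)\dd t\,.
\end{equation}
Mollification and dominated convergence extend \eqref{eq:hj} to $h=qe^{g_\eps/\eps}+\delta$ for $\delta>0$, because $\sigma_1$ has a density. Monotone convergence then allows $\delta=0$. For this $h$ we have $u_1=g_\eps+\eps\log q$ and, by \eqref{eq:schrodinger}, $u_0=-f_\eps-\frac{d\eps}2\log(2\pi\eps)$. The integrand in \eqref{eq:hj} is then $\Phi$.
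\end{proof}

\section{Two-sample estimates}\label{sec:two}

We now perturb both marginals at once.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Write $\xi=a-\id$ and $\eta=b-\id$, and let $B$ be the right side of the claimed bound. Since $\xi$ and $\eta$ are bounded by $\diam(\Omega)$ and $\eps^2\le\eps^s$,
\[
\|\xi\|_{L^2(P)}^2+\|\eta\|_{L^2(Q)}^2\lesssim B\,.
\]

\emph{Pulling back the plan.} Let $\hat\gamma$ be the function $\gamma$ for the pair $(a_\sharp P,b_\sharp Q)$, and set
\[
\mathrm d\pi(x,y):=\hat\gamma(a(x),b(y))\dd P(x)\dd Q(y)\,,\qquad K:=\eps\,\KL\pi{\pi_\eps}<\infty\,.
\]
By \eqref{eq:schrodinger}, $\pi\in\Pi(P,Q)$. The function $\eps\log\frac{\mathrm d\pi}{\mathrm d\pi_\eps}$ equals $a(x)^\top b(y)-x^\top y$ plus a bounded separable function, and the latter integrates to zero against $\pi-\pi_\eps$. Therefore
\[
K\le\eps\,\KL\pi{\pi_\eps}+\eps\,\KL{\pi_\eps}\pi=\int\big(\xi(x)^\top y+x^\top\eta(y)+\xi(x)^\top\eta(y)\big)\dd(\pi-\pi_\eps)\,.
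\]
The first of the three terms equals $\int\xi^\top(m_\pi-m_{\pi_\eps})\dd P$. By Cauchy--Schwarz and Proposition~\ref{prop:moments}, applied to both $\pi$ and $\pi_\eps$, it is $\lesssim\sqrt{B(K+B)}$. The second obeys the same bound, by exchanging $P$ and $Q$. The third is at most $2\|\xi\|_{L^2(P)}\|\eta\|_{L^2(Q)}\lesssim B$. Thus $K\lesssim\sqrt{B(K+B)}$, which forces $K\lesssim B$. Proposition~\ref{prop:moments} now gives
\begin{equation}\label{eq:pullback}
\int\big(\|m_\pi\|^2+V_\pi^2\big)\dd P\lesssim B\,.
\end{equation}

\emph{Tilting.} Fix $x\in\supp(P)$. Let $\theta=-\xi(x)/\eps$ and $Z=b(Y)-T_0(x)$, where $Y\sim\pi^x$. As a function of $y$, the ratio $\hat\gamma(x,b(y))/\hat\gamma(a(x),b(y))$ is proportional to $e^{\theta^\top b(y)}$. Hence
\[
\hat T(x)-T_0(x)=\frac{\E[Ze^{\theta^\top Z}]}{\E[e^{\theta^\top Z}]}\,,\qquad\|Z\|\le\diam(\Omega)\,.
\]
The points with $\|\theta\|>1$ contribute at most $\diam(\Omega)^2P\{\|\xi\|>\eps\}\lesssim B$ to the squared error. If $\|\theta\|\le1$, then $e^{\theta^\top Z}\gtrsim1$ and $|e^{\theta^\top Z}-1|\lesssim\|Z\|$. Writing $Z=(Y-T_0(x))+\eta(Y)$, we get
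\[
\|\hat T(x)-T_0(x)\|\lesssim\|\E Z\|+\E\|Z\|^2\lesssim\|m_\pi(x)\|+V_\pi(x)+\int\|\eta\|\dd\pi^x\,.
\]
Square and integrate against $P$. The first two terms are covered by \eqref{eq:pullback}. The last contributes at most $\|\eta\|_{L^2(Q)}^2\lesssim B$, by Jensen's inequality.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Boundary effects}\label{sec:boundary}

The quantity $I_0(P,Q)$ is finite if, for example, $\alpha\ge2$ and $\sqrt p\in H^1(\R^d)$. Indeed, the formula $\rho_t\circ F_t=p/\det\nabla F_t$ then gives $I_0(P,Q)\lesssim1+\cI(p)$.

By contrast, the extra hypothesis of \citet{PNW} that $q$ is bounded below on $\Omega$ forces $I_0(P,Q)=\infty$. Under it, $\sqrt{\rho_t}\wedge c$ is a multiple of the indicator of a bounded set for small $c>0$, and so does not belong to $H^1(\R^d)$. This is why we have dropped that hypothesis.

For such densities one might instead ignore the jump, and read $I_0$ in \eqref{eq:pnw} as
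\[
I_0^\circ(P,Q):=4\int_0^1\int_{\operatorname{int}\supp(\rho_t)}\|\nabla\sqrt{\rho_t}\|^2\dd x\dd t\,,
\]
the inner integral being infinite if $\sqrt{\rho_t}$ is not in $H^1$ of that open set. On regular domains, this version of \eqref{eq:pnw} is true for $\alpha\le2$ and false for $\alpha>2$. The following two results are proved in Appendix~\ref{app:boundary}.

\begin{proposition}\label{prop:upper}
Assume \textbf{(A1)} to \textbf{(A3)}, and let $\cY=\supp(Q)$. Suppose that $\vol\{y:\dist(y,\partial\cY)\le r\}\le C_0r$ for $r\le1$, as holds for convex bodies and Lipschitz domains. Then, with constants that also depend on $C_0$,
\[
R_\eps\lesssim\eps^2I_0^\circ(P,Q)+\eps^{3/2}\qquad\text{for }\eps\le1\,.
\]
In particular, for $\alpha\le2$, Theorem~\ref{thm:main} holds with $I_0^\circ$ in place of $I_0$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $P=Q$ be uniform on $[0,1]^d$. There is a universal $c>0$ such that $\|T_{\eps,(n,n)}-T_0\|_{L^2(P)}^2\ge c\,\eps^{3/2}$ for every sample and every $\eps\le1$.
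\end{proposition}

In this example $I_0^\circ=0$, and the assumptions hold for every $\alpha$. When $\alpha>2$, the rate in \eqref{eq:pnw} is of order $\eps^s\log n=o(\eps^{3/2})$. So, contrary to Remark~3 of \citet{PNW}, the factor $1+I_0$ cannot be replaced by a constant in that range. \citet{GN} describe a similar boundary layer for quadratic regularization.

\section{Conclusion and open questions}
The rate of Pooladian and Niles-Weed follows from a deterministic stability property of the entropic map near a smooth Brenier map. The order $\eps^2$ of the squared bias for $\alpha\ge3$ agrees with the expansion that \citet{MP} obtain for smooth, strongly log-concave marginals. Our argument does not decide whether a smaller $\eps$ makes the estimator minimax optimal for $\alpha$ near $1$. Only the tilting step requires displacements smaller than $\eps$, so that is the step one would have to improve.

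\appendix

\section{Extending the Brenier potential}\label{app:extension}
We justify the global form of \textbf{(A2)} and \textbf{(A3)} by a standard gluing argument. Suppose only that $\varphi_0$ and $\varphi_0^*$ agree on $\Omega$ with functions $\phi\in\cC^2$ and $\psi\in\cC^{\alpha+1}$ defined near $\Omega$, and that at each point of $\Omega$ the gradient $\nabla\varphi_0$ exists and $\mu\,\Id\preceq\nabla^2\phi\preceq L\,\Id$.

Functions that agree on a set have the same derivative at almost every point of it where both are differentiable. By Brenier's theorem and continuity, $\nabla\phi$ and $\nabla\psi$ are therefore inverse bijections between $\supp(P)$ and $\cY=\supp(Q)$, and $\nabla^2\psi\succeq L^{-1}\Id$ on $\cY$. Put
\[
J(y,z):=\psi(y)-\psi(z)-\nabla\psi(z)^\top(y-z)\,.
\]
For distinct $y,z\in\cY$ and $x=\nabla\psi(z)$, we have $J(y,z)=D(x,y)>0$, because $z$ is the only subgradient of $\varphi_0$ at $x$. (If $\Omega$ is convex, this also follows from the strong convexity of $\phi$, so derivatives on $\partial\Omega$ may be understood as one-sided.) Taylor's theorem near the diagonal and compactness away from it give $c>0$ and a compact neighborhood $U$ of $\cY$ such that $J(y,z)\ge c\|y-z\|^2$ on $U\times U$.

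It follows that the supremum $h$ of the tangent planes of $\psi-c\|\cdot\|^2$ at points of $U$ is a convex Lipschitz function on $\R^d$ that equals $\psi-c\|\cdot\|^2$ on $U$. Let $h_\delta$ be its mollification. Let $\chi$ be a smooth cutoff, equal to $1$ near $\cY$ and supported in the interior of $U$, and set
\[
\tilde\psi:=c\|\cdot\|^2+h_\delta+\chi\,(h-h_\delta)\,.
\]
The last term tends to zero in $\cC^2$ as $\delta\to0$. For a fixed small $\delta$, the Hessian of $\tilde\psi$ is therefore at least $c\,\Id$ and is bounded in $\cC^\beta(\R^d)$. Since $\tilde\psi=\psi$ near $\cY$, the conjugate $\tilde\psi^*$ is a Brenier potential for $(P,Q)$ with the required global bounds. These bounds depend on $c$, $U$, $\chi$, and the norm of $\psi$.

\section{Proofs from Section~\ref{sec:boundary}}\label{app:boundary}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\chi(y)=1\wedge(\eps^{-1/2}\dist(y,\cY^c)-1)_+$ and $\sigma=(\chi\circ T_0)^2P$. The function $\chi$ is $\eps^{-1/2}$-Lipschitz and supported in the interior of $\cY$. It equals $1$ on $\cY$ outside the layer $E=\{\dist(\cdot,\partial\cY)\le2\sqrt\eps\}$, and $Q(E)\lesssim\sqrt\eps$. Since $\sqrt{\sigma_t}=(\chi\circ T_0\circ F_t^{-1})\sqrt{\rho_t}$, Lemma~\ref{lem:hj} and the product rule give
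\[
\int\Phi\dd\sigma\lesssim\eps^2\big(I_0^\circ+\eps^{-1}Q(E)\big)\lesssim\eps^2I_0^\circ+\eps^{3/2}\,.
\]

It remains to bound $\int_{T_0^{-1}(E)}\Phi_+\dd P$, which we do by a dual form of the block approximation of \citet{CDPS}. Cover $E$ by grid cubes of side $\sqrt\eps$ and total volume $\lesssim\sqrt\eps$, and discard those that are $Q$-null. For some $h\ge0$ not depending on $x$, the density $\pi_\eps^x(y)=\gamma(x,y)q(y)$ is proportional to $h(y)e^{-D(x,y)/\eps}$. If $T_0(x)$ lies in a cube $A$, then $D(x,\cdot)\lesssim\eps$ on $A$, so
\[
e^{\Phi(x)/\eps}=\det\big(2\pi\eps\nabla^2\varphi_0(x)\big)^{1/2}\,\pi_\eps^x(T_0(x))\lesssim\vol(A)\,\frac{h(T_0(x))}{\int_Ah}\,.
\]
Since $\Phi_+\le\eps e^{\Phi/\eps}$ and $q\le M$, we get $\int_{T_0^{-1}(A)}\Phi_+\dd P\lesssim\eps\vol(A)$. Summing over the cubes gives $O(\eps^{3/2})$.

For the last claim, use this bound in place of Theorem~\ref{thm:cost} in the proof of Theorem~\ref{thm:main}, noting that $s\le3/2$ when $\alpha\le2$.
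\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Here $T_0=\id$. Fix $x_2,\dots,x_d$. Draw a point from the $Y_i$ with the weights that define $T_{\eps,(n,n)}(0,x_2,\dots,x_d)$, and let $\sqrt\eps\,U\ge0$ be its first coordinate. Put $\Lambda(\theta)=\log\E e^{\theta U}$. At $x_1=\sqrt\eps\,\theta$, the first coordinate of the estimator is $\sqrt\eps\,\Lambda'(\theta)$. The segment $0\le x_1\le\sqrt\eps$ therefore contributes at least
\[
\eps^{3/2}\int_0^1(\Lambda'(\theta)-\theta)^2\dd\theta
\]
to the squared error. It suffices to bound this integral below, uniformly over bounded random variables $U\ge0$.

Suppose that it tends to zero along a sequence $U_k$. Then $\Lambda_k(\theta)\to\theta^2/2$ on $[0,1]$. Jensen's inequality gives $\E U_k\le\Lambda_k(\theta)/\theta$ for every $\theta\in(0,1]$, so $\E U_k\to0$. Hence $e^{U_k/2}\to1$ in probability, and this sequence is bounded in $L^2$ because $\Lambda_k(1)\to1/2$. It follows that $\Lambda_k(1/2)\to0$, whereas the limit must be $1/8$.
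\end{proof}

\end{document}
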